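# LOWER LIMITS FOR CONVOLUTION TAILS VIA ONE TRUNCATED EXPONENTIAL MOMENT

Claude

*Autonomous unpublished manuscript*

Foss and Korshunov proved that $\overline{F*F}(x)/\overline F(x)$ has lower limit $2$ whenever $F$ is a heavy-tailed distribution on $[0,\infty)$. We derive this in a few lines by applying the intermediate value theorem to a truncated exponential moment. We also give short proofs of their two companion theorems, with no change of measure.

**1. Introduction.** Let $\xi,\xi_1,\xi_2,\ldots$ be independent nonnegative random variables with the same distribution $F$, whose tail $\overline F(x)=\mathbf P\{\xi>x\}$ is assumed throughout to be everywhere positive. Write

$$R(x)=\frac{\overline{F*F}(x)}{\overline F(x)},\qquad \varphi(\gamma)=\mathbf Ee^{\gamma\xi},\qquad \hat\gamma=\sup\{\gamma:\varphi(\gamma)<\infty\}.$$

With the convention $\varphi(\infty)=\infty$, monotone convergence gives $\varphi(\gamma)\uparrow\varphi(\hat\gamma)$ as $\gamma\uparrow\hat\gamma$. The distribution $F$ is *heavy-tailed* when $\hat\gamma=0$ and *light-tailed* otherwise.

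Our main purpose is to give a simple proof of the following theorem of Foss and Korshunov ([4], Theorem 1).

THEOREM 1. *If $F$ is heavy-tailed, then $\liminf_{x\to\infty}R(x)=2$.*

Only the upper bound is at issue. Rudin [7] obtained it for distributions with an infinite power moment. The proof in [4] builds, by an infinite induction, a subadditive function $h$ such that

$$\mathbf Ee^{h(\xi)}<\infty\qquad\text{and}\qquad\mathbf E\xi e^{h(\xi)}=\infty.$$

This yields a theorem on densities, which is applied to an integrated tail and then transferred to $F$ along a subsequence. The case $\mathbf E\xi=\infty$ is treated separately.

The simplest earlier proof known to us is due to Denisov, Foss and Korshunov ([2], Lemma 2 and Theorem 4); see also [3] and [5], Chapter 2. They construct a concave nondecreasing $h$, again by an infinite induction, and reduce its slope near the origin. They then integrate the tails against $d(\min(x,t)e^{h(x)})$. As $t\to\infty$, the divergence of $\mathbf E\xi e^{h(\xi)}$ makes the contribution of any bounded interval negligible.

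The proof in Section 2 needs no such function $h$. We integrate against $de^{\varepsilon\min(x,t)}$ and choose $t$ so that the integral of $\overline F$ has a prescribed *finite* value. A bounded interval then contributes $O(\varepsilon)$, uniformly in $t$, and we let $\varepsilon\downarrow0$.

Several ingredients are borrowed. The subadditivity of $\min(x,t)$ is used in [4], where it settles the case of infinite mean. Integration of a tail inequality against an increasing function is used in [2], and the first step of the induction in Lemma 2 of that paper already gives a truncated exponential moment a prescribed value. Our use of the intermediate value theorem is a form of the standard continuity (or bootstrap) argument of analysis. What we add is the observation that one truncated moment suffices, so that the induction and the divergent integral can both be dropped.

The other two main results of [4] are as follows.

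THEOREM 2. *Suppose that $0<\hat\gamma\le\infty$ and*

$$\liminf_{x\to\infty}\frac{\overline F(x-y)}{\overline F(x)}\ge e^{\hat\gamma y}\qquad\text{for every }y>0. \tag{1}$$

*Then $\liminf_{x\to\infty}R(x)=2\varphi(\hat\gamma)$.*

THEOREM 3. *If $R(x)$ has a limit as $x\to\infty$, finite or infinite, then this limit is $2\varphi(\hat\gamma)$.*

For the earlier history of Theorem 3, see [1, 6] and the discussion in [4]. Related bounds for infinitely divisible laws appear in [8].

Theorems 1, 2 and 3 are proved in Sections 2, 3 and 4, respectively. Section 5 draws two further conclusions from the proof of Theorem 1. No result from the cited works is assumed.

**2. Heavy-tailed case: proof of Theorem 1.** By a *weight* we mean a continuous nondecreasing function $w$ on $[0,\infty)$ with $w(0)=0$. For a weight $w$ and a random variable $\eta\ge0$, Fubini's theorem gives

$$\mathbf Ew(\eta)=\int_0^\infty\mathbf P\{\eta>x\}\,dw(x). \tag{2}$$

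PROOF OF THEOREM 1. The lower bound is the usual one: since $\xi_1+\xi_2\ge\max(\xi_1,\xi_2)$,

$$R(x)\ge2-\overline F(x)\to2\qquad\text{as }x\to\infty. \tag{3}$$

For the upper bound, take any positive $c<\liminf R(x)$ and choose $s>0$ such that $R(x)\ge c$ for $x\ge s$. By (2) and the bound $\overline F\le1$, every weight $w$ satisfies

$$\mathbf Ew(\xi_1+\xi_2)\ge c\int_s^\infty\overline F(x)\,dw(x)\ge c\bigl(\mathbf Ew(\xi)-w(s)\bigr). \tag{4}$$

Fix $u>0$ and $\varepsilon>0$, and consider the weights

$$w_t(x)=e^{\varepsilon\min(x,t)}-1,\qquad t\ge0.$$

The mean $\mathbf Ew_t(\xi)=\int_0^t\varepsilon e^{\varepsilon x}\overline F(x)\,dx$ is continuous in $t$, vanishes at $t=0$, and tends to $\varphi(\varepsilon)-1=\infty$ as $t\to\infty$. Hence we can choose $t$ with $\mathbf Ew_t(\xi)=u$. Since $\min(x+y,t)\le\min(x,t)+\min(y,t)$ for $x,y\ge0$, independence gives

$$\mathbf Ew_t(\xi_1+\xi_2)\le\bigl(\mathbf Ee^{\varepsilon\min(\xi,t)}\bigr)^2-1=2u+u^2. \tag{5}$$

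Combining (4) and (5) with $w_t(s)\le e^{\varepsilon s}-1$, we get

$$c\bigl(u-(e^{\varepsilon s}-1)\bigr)\le2u+u^2. \tag{6}$$

This inequality no longer involves $t$, and it holds for all positive $u$ and $\varepsilon$ with the same $c$ and $s$. Letting $\varepsilon\downarrow0$ gives $c\le2+u$, and then letting $u\downarrow0$ gives $c\le2$. $\square$

**3. Light-tailed case: proof of Theorem 2.** Multiplying the weights by $e^{\hat\gamma x}$ extends the upper bound to all distributions. Lemma 1, and Lemma 2 in the next section, correspond to Lemma 9 of [4], which is proved there by a change of measure.

LEMMA 1. *For every $F$, $\liminf_{x\to\infty}R(x)\le2\varphi(\hat\gamma)$.*

PROOF. We may assume that $m=\varphi(\hat\gamma)$ is finite, and then so is $\hat\gamma$. Choose $c$ and $s$ as in Section 2. Inequality (4) still holds, as its proof did not use heavy tails. Fix $u,\varepsilon>0$ and consider the weights

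$$w_t(x)=e^{\hat\gamma x}\bigl(e^{\varepsilon\min(x,t)}-1\bigr),\qquad t\ge0.$$

Since $m<\infty$, the mean $\mathbf Ew_t(\xi)$ is finite and, by dominated convergence, continuous in $t$. It vanishes at $t=0$ and increases to $\varphi(\hat\gamma+\varepsilon)-m=\infty$, so it equals $u$ for some $t$. For this $t$, inequality (4) and the argument for (5) give

$$c\bigl(u-e^{\hat\gamma s}(e^{\varepsilon s}-1)\bigr)\le\mathbf Ew_t(\xi_1+\xi_2)\le(m+u)^2-m^2.$$

Letting $\varepsilon\downarrow0$, we get $c\le2m+u$. Since $u>0$ is arbitrary, $c\le2m$. $\square$

PROOF OF THEOREM 2. By Lemma 1, only the lower bound remains, and for it we repeat the argument of [4], Lemma 7. The events $\{\xi_i\le x/2,\ \xi_1+\xi_2>x\}$, $i=1,2$, are disjoint, so

$$R(x)\ge2\int_{[0,x/2]}\frac{\overline F(x-y)}{\overline F(x)}\,F(dy).$$

Condition (1) and Fatou's lemma yield $\liminf R(x)\ge2\varphi(\gamma)$ for every $\gamma\in(0,\hat\gamma)$. Now let $\gamma\uparrow\hat\gamma$. $\square$

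**4. Convergent ratios: proof of Theorem 3.** To bound the upper limit from below, we replace the subadditive truncation by its superadditive complement $(x-s)^+=x-\min(x,s)$.

LEMMA 2. *For every $F$, $\limsup_{x\to\infty}R(x)\ge2\varphi(\hat\gamma)$.*

PROOF. For $\hat\gamma=0$ this follows from (3). So assume that $\hat\gamma>0$ and that the upper limit is finite. Take any finite $c>\limsup R(x)$ and choose $s>0$ such that $R(x)\le c$ for $x\ge s$. For $\gamma\in(0,\hat\gamma)$, consider the weight

$$w(x)=e^{\gamma x}(x-s)^+.$$

The mean $\mathbf Ew(\xi)$ is positive because $\overline F(s)>0$, and finite because $\gamma<\hat\gamma$. By superadditivity,

$$w(x+y)\ge e^{\gamma y}w(x)+e^{\gamma x}w(y)\qquad\text{for }x,y\ge0.$$

Therefore

$$2\varphi(\gamma)\,\mathbf Ew(\xi)\le\mathbf Ew(\xi_1+\xi_2)\le c\,\mathbf Ew(\xi),$$

where the second inequality follows from (2), as $w$ vanishes on $[0,s]$. Thus $c\ge2\varphi(\gamma)$, and we let $\gamma\uparrow\hat\gamma$. $\square$

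PROOF OF THEOREM 3. The limit is at most $2\varphi(\hat\gamma)$ by Lemma 1 and at least $2\varphi(\hat\gamma)$ by Lemma 2. $\square$

**5. Explicit bounds and randomly stopped sums.** By Theorem 1, a distribution with $\liminf R(x)>2$ has a finite exponential moment. The proof also provides an explicit one.

THEOREM 4. *Let $c>2$ and $s>0$ be such that $R(x)\ge c$ for all $x\ge s$. Then*

$$\varphi(\gamma_0)\le\frac c2,\qquad\text{where }\ \gamma_0=\frac1s\log\Bigl(1+\frac{(c-2)^2}{4c}\Bigr).$$

PROOF. Put $u=c/2-1$, and suppose that $\varphi(\varepsilon)>c/2$ for some $\varepsilon>0$. Then $\varphi(\varepsilon)-1>u$, so the choice of $t$ in Section 2 is still possible and (6) holds. It reads

$$c(e^{\varepsilon s}-1)\ge(c-2)u-u^2=(c-2)^2/4,$$

that is, $\varepsilon\ge\gamma_0$. Hence $\varphi\le c/2$ on $(0,\gamma_0)$, and also at $\gamma_0$ by monotone convergence. $\square$

The proof of Denisov, Foss and Korshunov also covers sums with a light-tailed random number of terms ([2], Theorem 2). The argument of Section 2 does so too, once the square in (5) is replaced by a generating function.

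THEOREM 5. *Let $F$ be heavy-tailed. Let $\tau$ be a nonnegative integer-valued random variable, independent of $\xi_1,\xi_2,\ldots$, such that $g(z)=\mathbf Ez^\tau$ is finite for some $z>1$. Then the sum $S_\tau=\xi_1+\cdots+\xi_\tau$ satisfies*

$$\liminf_{x\to\infty}\frac{\mathbf P\{S_\tau>x\}}{\overline F(x)}=\mathbf E\tau.$$

PROOF. The function $g$ is differentiable at $1$, with $g'(1)=\mathbf E\tau$. Comparison of the sum with its largest term gives $\mathbf P\{S_\tau>x\}\ge1-g(1-\overline F(x))$, so the lower limit is at least $g'(1)$.

Conversely, let $c,s>0$ be such that $\mathbf P\{S_\tau>x\}\ge c\overline F(x)$ for $x\ge s$. Then (4) holds with $S_\tau$ in place of $\xi_1+\xi_2$. Given $u,\varepsilon>0$, choose $w_t$ as in Section 2. Conditioning on $\tau$ and arguing as in (5), we obtain

$$c\bigl(u-(e^{\varepsilon s}-1)\bigr)\le\mathbf Ew_t(S_\tau)\le g(1+u)-1.$$

Let $\varepsilon\downarrow0$, divide by $u$, and let $u\downarrow0$. This gives $c\le g'(1)$. $\square$
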